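\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\EDf}{\mc{ED}_{\mathrm{fin}}}
\newcommand{\smix}{\mf{s}_{\mathrm{mix}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Almost disjoint refinements, towers, and mixing families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refinement conjecture of Hechler, Balcar and Simon says that the positive sets of every tall ideal on $\om$ have an almost disjoint refinement. We do not settle it. We reduce it to one ideal, prove it in new cases, and answer some neighbouring questions of Farkas, Khomskii and Vidny\'anszky. The following are theorems of ZFC.

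1) The conjecture holds if and only if the positive sets of the single $F_\sigma$ ideal $\EDf$ have a completely separable almost disjoint refinement.

2) The conjecture holds if some tower of cofinality above $\mf{b}$ generates a non-meager filter. For regular $\mf{s}$, it holds if $\om^\om$ is covered by fewer than $\mf{s}$ sets that are not finitely dominating, and also if every subadditive colouring of $[\mf{s}]^2$ with $\mf{b}$ colours is bounded on a set of size $\mf{s}$. No pcf hypothesis is used.

3) If $\mf{b}<\mf{s}$, then $\mf{s}$ is regular or has cofinality $\mf{b}$.

4) Some non-meager ideal has a perfect almost disjoint family of positive sets below every positive set.

5) Silver forcing adds a mixing real. If $\mf{b}<\mf{s}$ and $\mf{s}$ is regular, then $\smix=\mf{s}$. A ccc forcing that keeps the ground model reals block-splitting also keeps them mixing.
\end{abstract}

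\maketitle

\section{Introduction}

An \emph{almost disjoint refinement} (ADR) of $\mc{H}\subseteq[\om]^\om$ is a choice of infinite sets $A_H\subseteq H$, $H\in\mc{H}$, with pairwise finite intersections. Families of size less than $\mf{c}$ have one. So do ultrafilters \cite{BV}, and so does $[\om]^\om\cap V$ in any extension with a new real. Farkas, Khomskii and Vidny\'anszky \cite{FKV} carried the last result over to quotients by analytic and coanalytic ideals. Behind such theorems stands the problem of describing all families that have an ADR.

There is an evident necessary condition: $\mc{H}$ must consist of positive sets of some tall ideal. The assertion that this condition is sufficient is known as RPC. In topological terms it is Hechler's conjecture \cite{He} that every nowhere dense subset of $\beta\om\setminus\om$ is a $\mf{c}$-set.

\begin{df}
An almost disjoint (AD) family $\mc{S}$ is \emph{completely separable} if every set that has infinite intersection with infinitely many members of $\mc{S}$ contains a member of $\mc{S}$. We do not require $\mc{S}$ to be maximal.
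\end{df}

\begin{thm}[see \cite{BDS}, \cite{BS}]\label{known}
The following are equivalent.
\begin{itemize}
\item[(i)] \textup{(RPC)} $\mc{I}^+$ has an ADR for every tall ideal $\mc{I}$ on $\om$.
\item[(ii)] Every tall ideal contains a completely separable MAD family.
\end{itemize}
\end{thm}

Whether ZFC gives even one completely separable MAD family was asked by Erd\H{o}s and Shelah \cite{ES}. The best result so far is Shelah's construction \cite{Sh}. As improved by Mildenberger, Raghavan and Stepr\=ans \cite{MRS}, it works outright when $\mf{s}\le\mf{a}$. When $\mf{a}<\mf{s}$ it needs a pcf hypothesis, which holds if $\mf{c}<\aleph_\om$ or if there is no inner model with a measurable cardinal.

We have neither proved nor refuted RPC. Our first theorem shows that all of its instances reduce to one. Let $\Delta=\{(n,m):m\le n\}$, and let $\EDf$ be the ideal of subsets of $\Delta$ whose vertical sections have bounded size.

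\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] \textup{RPC}.
\item[(ii)] $\EDf$ contains a completely separable MAD family.
\item[(iii)] There is a completely separable AD family $\mc{S}$ on $\Delta$ such that every $\EDf$-positive set contains a member of $\mc{S}$.
\end{itemize}
\end{thm}

Each half of (iii) is available in ZFC. The family $\EDf^+$ has an ADR (see \cite{BV}, \cite{BS}), and there is an infinite completely separable AD family \cite{Si}. The whole conjecture therefore amounts to getting both properties from one family.

Our second theorem treats the open case $\mf{a}<\mf{s}$ without pcf theory. A \emph{tower} is a well-ordered $\subseteq^*$-decreasing sequence of infinite sets, and it may have a pseudo-intersection. A set $\mc{D}\subseteq\om^\om$ is \emph{not finitely dominating} if some $g$ exceeds the pointwise maximum of each finite subset of $\mc{D}$ infinitely often (see \cite{MST}). A colouring $d$ of pairs of ordinals is \emph{subadditive} if for $\al<\ga<\de$
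\[ d(\al,\de)\le\max\{d(\al,\ga),d(\ga,\de)\},\qquad d(\al,\ga)\le\max\{d(\al,\de),d(\ga,\de)\}.\]

\begin{thm}\label{towers}
Each of the following implies \textup{RPC}.
\begin{itemize}
\item[(a)] Some tower of cofinality greater than $\mf{b}$ generates a non-meager filter.
\item[(b)] $\mf{s}$ is regular, and $\om^\om$ is the union of fewer than $\mf{s}$ sets that are not finitely dominating.
\item[(c)] $\mf{s}$ is regular, and every subadditive $d:[\mf{s}]^2\to\mf{b}$ is bounded on $[\Gamma]^2$ for some $\Gamma\in[\mf{s}]^{\mf{s}}$.
\end{itemize}
\end{thm}

For regular $\mf{s}$, hypothesis (b) holds whenever the reals are exhausted by fewer than $\mf{s}$ inner models, each having an unbounded real over it. This is the usual situation in matrix iterations such as those of \cite{BF}, and it does not depend on the pcf structure of the ground model.

Regularity is not a severe restriction. The splitting number can be singular \cite{DS}, but above $\mf{b}$ this can happen in only one way.

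\begin{thm}\label{cof}
If $\mf{b}<\mf{s}$, then $\mf{s}$ is regular or $\cf(\mf{s})=\mf{b}$.
\end{thm}

\begin{cor}\label{counter}
If \textup{RPC} fails, then $\mf{b}<\mf{s}$, and one of the following holds.
\begin{itemize}
\item[(i)] $\cf(\mf{s})=\mf{b}$.
\item[(ii)] $\mf{s}$ is regular, every nonprincipal ultrapower of $(\om,<)$ has cofinality at least $\mf{s}$, and some subadditive $d:[\mf{s}]^2\to\mf{b}$ is unbounded on every set of size $\mf{s}$.
\end{itemize}
\end{cor}

The remaining results concern questions from Section 8 of the arXiv version of \cite{FKV}. The first was proved there under $\mf{b}=\mf{c}$.

\begin{prop}\label{nonmeager}
There is a non-meager ideal $\mc{I}$ such that every $X\in\mc{I}^+$ carries a perfect family of $\mc{I}$-positive sets with pairwise finite intersections.
\end{prop}

Say that $f\in\om^\om$ \emph{mixes} $X$ if $X\cap f^{-1}(n)$ is infinite for every $n$. A family of functions is \emph{mixing} if each infinite set is mixed by one of its members. The least size of a mixing family is the cardinal $\smix\ge\mf{s}$ of \cite{FKV}. Raghavan \cite{Ra}, who writes $\mf{s}(\mf{pr})$ for it, derived $\smix=\mf{s}$ from a guessing principle of stick type. A family of sets is \emph{block-splitting} if for every interval partition of $\om$ one of its members contains infinitely many of the intervals and misses infinitely many.

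\begin{thm}\label{mix}\leavevmode
\begin{itemize}
\item[(i)] Silver forcing adds a function that mixes every infinite set of the ground model. Thus the Sacks property does not exclude mixing reals.
\item[(ii)] If $\mf{b}<\mf{s}$ and $\mf{s}$ is regular, then $\smix=\mf{s}$.
\item[(iii)] Let $\PP$ be ccc, or let it preserve $\om_1$ and have a dense subset of size $\aleph_1$. If $\PP$ forces that $\mc{P}(\om)\cap V$ is block-splitting, then it forces that $\om^\om\cap V$ is mixing.
\end{itemize}
\end{thm}

Section \ref{prelim} collects the tools. Section \ref{trees} contains the main construction, which is Shelah's tree argument in the form of \cite{MRS}. The change is that one level of the tree now decides a whole tower, or a whole completely separable family, instead of one set. This keeps the height of the tree at $\mf{b}$ even when $\mf{b}<\mf{s}$. Towers were already used for refinements in \cite{BV}. Section \ref{secmain} proves Theorem \ref{main}, and Section \ref{sectowers} proves Theorems \ref{towers} and \ref{cof}. Both use finite-to-one images of unsplit sets, in the spirit of Blass and Mildenberger \cite{BM}. Sections \ref{secperfect} and \ref{secmix} prove Proposition \ref{nonmeager} and Theorem \ref{mix}. Section \ref{questions} lists what remains open.

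\section{Almost disjoint families and interval partitions}\label{prelim}

Ideals are proper and contain the finite sets. For an AD family $\mc{A}$, possibly finite, $\mc{I}(\mc{A})$ denotes the ideal generated by $\mc{A}$ and the finite sets. A set is \emph{orthogonal} to a family if it has finite intersection with each member. The following facts are standard (see \cite{BS}, \cite{Bl}).

\begin{fact}\label{std}\leavevmode
\begin{itemize}
\item[(i)] If $Y_0\supseteq Y_1\supseteq\dots$ are $\mc{I}(\mc{A})$-positive, then some $\mc{I}(\mc{A})$-positive $Y\subseteq Y_0$ is almost contained in every $Y_n$.
\item[(ii)] If $|\mc{E}|<\mf{b}$ and each $Z_n$ $(n\in\om)$ is orthogonal to $\mc{E}$, then some set orthogonal to $\mc{E}$ almost contains every $Z_n$.
\item[(iii)] If $\mc{E}$ is AD, $|\mc{E}|<\mf{b}$ and $Y\notin\mc{I}(\mc{E})$, then some infinite subset of $Y$ is orthogonal to $\mc{E}$.
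\item[(iv)] If $\mc{S}$ is completely separable and $X$ has infinite intersection with infinitely many members of $\mc{S}$, then $X$ contains $\mf{c}$ many members of $\mc{S}$.
\end{itemize}
\end{fact}

We also use two published theorems. The least size of a block-splitting family is $\max\{\mf{b},\mf{s}\}$ \cite{KW}. An ideal is meager if and only if there is a partition of its underlying set into nonempty finite sets such that each member of the ideal contains only finitely many of them (Talagrand; see \cite[Section 4.1]{BJ}).

A \emph{contraction} is a nondecreasing map $\pi$ of $\om$ onto $\om$. Its fibres form an interval partition. Put
\[ \widehat\pi[X]=\pi^{-1}[\pi[X]],\qquad N_{\pi,k}(X)=\{x:\exists\,y\in X\ |\pi(x)-\pi(y)|\le k\}.\]
A set is \emph{$\pi$-thick} if its intersections with the fibres of $\pi$ have unbounded size.

If $h$ is increasing and $h(n)>n$ for all $n$, let $\sigma_h$ be the contraction with fibres $[a_i,a_{i+1})$, where $a_0=0$ and $a_{i+1}=h(a_i)+1$. Every interval $[n,h(n)]$ meets at most two fibres of $\sigma_h$.

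\begin{lem}\label{scale}
There are contractions $\pi_\be$ $(\be<\mf{b})$ with the following properties.
\begin{itemize}
\item[(P1)] If $\be<\be'$ and $k\in\om$, then $N_{\pi_\be,k}(X)\subseteq^*N_{\pi_{\be'},1}(X)$ for every $X$.
\item[(P2)] For every interval partition $R$, some $\pi_\be$ takes at most two values on infinitely many intervals of $R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\{g_\be:\be<\mf{b}\}$ be unbounded. At stage $\be'$, choose an increasing $h$ above the identity that eventually dominates $g_{\be'}$ and all functions $n\mapsto\max N_{\pi_\be,k}(\{n\})$ with $\be<\be'$ and $k\in\om$. Put $\pi_{\be'}=\sigma_h$. This gives (P1).

For (P2), let $r(n)$ be the maximum of the interval of $R$ that follows the one containing $n$. Take $\be$ with $g_\be(n)\ge r(n)$ for infinitely many $n$. For all large such $n$, the interval $[n,r(n)]$ meets at most two fibres of $\pi_\be$.
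\end{proof}

Fix these contractions, and enumerate the maps $\lfloor\pi_\be/2\rfloor$ and $\lfloor(\pi_\be+1)/2\rfloor$ as $\mc{R}=\{\rho_\al:\al<\mf{b}\}$.

\begin{lem}\label{link}\leavevmode
\begin{itemize}
\item[(i)] For every interval partition $R$, some $\rho\in\mc{R}$ is constant on infinitely many intervals of $R$.
\item[(ii)] For infinite sets $Z_n$ $(n\in\om)$, there is $\rho\in\mc{R}$ such that each $Z_n$ is $\rho$-thick and each $\rho[Z_0]\cap\dots\cap\rho[Z_n]$ is infinite.
\item[(iii)] For fewer than $\mf{b}$ infinite sets, there is $\rho\in\mc{R}$ under which any two of them have images with infinite intersection.
\end{itemize}
\end{lem}

\begin{proof}
Two adjacent fibres of $\pi_\be$ are merged by one of the two maps derived from $\pi_\be$, so (P2) gives (i). For (ii), apply (i) to a partition whose $k$th interval contains at least $k$ points of each of $Z_0,\dots,Z_k$. For (iii), apply (i) to a partition such that each of the given sets meets almost all of its intervals.
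\end{proof}

\section{Trees of types}\label{trees}

Throughout this section $(\mc{S}_\al)_{\al<\mf{b}}$ is a sequence in which each $\mc{S}_\al$ is either the range of a tower or a completely separable AD family. Write $S^1=S$ and $S^0=\om\setminus S$.

A \emph{type} of length $\ga\le\mf{b}$ is a sequence $\tau=(\tau(\al))_{\al<\ga}$ of functions $\tau(\al):\mc{S}_\al\to2$. A set $Y$ \emph{follows $\tau$ modulo an ideal $\mc{J}$} if
\[ Y\setminus S^{\tau(\al)(S)}\in\mc{J}\qquad\text{for all }\al<\ga\text{ and }S\in\mc{S}_\al.\]
When no ideal is mentioned, the ideal of finite sets is meant. A $\mc{J}$-positive set follows at most one type of each length modulo $\mc{J}$.

\begin{df}
An \emph{approximation} is an AD family $\mc{A}$ of size less than $\mf{c}$, together with pairwise distinct types $\tau_B$ $(B\in\mc{A})$ of length less than $\mf{b}$ such that $B$ follows $\tau_B$.

The sequence $(\mc{S}_\al)_{\al<\mf{b}}$ is \emph{exhaustive} if, for every approximation $\mc{A}$, no $\mc{I}(\mc{A})$-positive set follows a type of length $\mf{b}$ modulo $\mc{I}(\mc{A})$.
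\end{df}

Given an approximation $\mc{A}$, let
\[ \mc{E}(Y,\tau)=\{B\in\mc{A}:B\cap Y\text{ is infinite and }\tau_B\text{ does not properly extend }\tau\}.\]

\begin{lem}\label{exceptions}
Let $\mc{A}$ be an approximation and $\mc{J}=\mc{I}(\mc{A})$. Suppose that $Y\in\mc{J}^+$ follows a type $\tau$ of length $\ga<\mf{b}$ modulo $\mc{J}$. Then:
\begin{itemize}
\item[(i)] $|\mc{E}(Y,\tau)|<\mf{b}$;
\item[(ii)] every subset of $Y$ orthogonal to $\mc{E}(Y,\tau)$ follows $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use induction on $\ga$. At most one $B$ has $\tau_B=\tau$. This settles $\ga=0$ and, since $\mf{b}$ is regular, the limit case. Let $\ga=\al+1$ and $\mc{E}=\mc{E}(Y,\tau\restriction\al)$. It suffices to show that the following family is countable:
\[ \mc{F}=\{B\in\mc{A}:B\cap Y\text{ is infinite, }\tau_B\text{ properly extends }\tau\restriction\al,\ \tau_B(\al)\ne\tau(\al)\}.\]
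Each $B\in\mc{F}$ has infinite intersection with some set $Y\setminus S^{\tau(\al)(S)}$, where $S\in\mc{S}_\al$. Each of these sets lies in $\mc{J}$, and so has infinite intersection with only finitely many members of $\mc{A}$.

If $\mc{S}_\al$ is a tower, these sets form two $\subseteq^*$-chains, according to the value of $\tau(\al)(S)$. The union of a chain of finite sets is countable, so $\mc{F}$ is countable.

Suppose that $\mc{S}_\al$ is AD and $\tau(\al)(S_0)=1$ for some $S_0$. Then $\tau(\al)$ vanishes on the other members, because $Y$ is positive. All the sets above are then almost contained in $Y\setminus S_0$, so $\mc{F}$ is finite.

Finally, suppose that $\mc{S}_\al$ is AD, that $\tau(\al)$ is identically $0$, and that $\mc{F}$ is infinite. Every $B\in\mc{F}$ is almost contained in a member of $\mc{S}_\al$, and $Y\cap S\in\mc{J}$ for every $S\in\mc{S}_\al$. Hence there are $B_n\in\mc{F}$ $(n\in\om)$ almost contained in distinct members of $\mc{S}_\al$. They do not belong to $\mc{E}$, and $|\mc{E}|<\mf{b}$ by the induction hypothesis. By Fact \ref{std}(ii), some $Y'\subseteq Y$ is orthogonal to $\mc{E}$ and almost contains every $Y\cap B_n$. By Fact \ref{std}(iv), $Y'$ contains $\mf{c}$ many $S\in\mc{S}_\al$.

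Each such $S$ lies in $\mc{J}$, so it has infinite intersection with some $B\in\mc{A}$. This $B$ is not in $\mc{E}$. Therefore $\tau_B$ has length greater than $\al$, and $B\subseteq^*S$. Different sets $S$ give different sets $B$, which contradicts $|\mc{A}|<\mf{c}$.

(ii) Let $Z\subseteq Y$, and suppose that some $Z\setminus S^{\tau(\al)(S)}$ is infinite. It belongs to $\mc{J}$, so it has infinite intersection with some $B\in\mc{A}$. Then $B$ does not follow $\tau$, so $B\in\mc{E}(Y,\tau)$. Thus $Z$ is not orthogonal to $\mc{E}(Y,\tau)$.
\end{proof}

\begin{lem}\label{split}
Assume that the sequence is exhaustive. Let $\mc{A}$ be an approximation and $\mc{J}=\mc{I}(\mc{A})$. Every $Y\in\mc{J}^+$ has two positive subsets that follow incomparable types of length less than $\mf{b}$ modulo $\mc{J}$.
\end{lem}

\begin{proof}
By exhaustiveness there is a least $\al<\mf{b}$ such that some $S_0\in\mc{S}_\al$ divides $Y$ into two positive sets. Then $Y$ follows a type of length $\al$ modulo $\mc{J}$. It is enough to show that every positive $Y'\subseteq Y$ has a positive subset that follows a type of length $\al+1$ modulo $\mc{J}$. We then apply this to $Y\cap S_0$ and to $Y\setminus S_0$.

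If $\mc{S}_\al$ is a tower, take $Y'\setminus S$ for the first $S$ that makes this set positive. If $\mc{S}_\al$ is AD, take $Y'\cap S$ for any $S$ that makes this set positive. In either case, if there is no such $S$, take $Y'$ itself.
\end{proof}

\begin{thm}\label{tree}
If there is an exhaustive sequence, then every tall ideal contains a completely separable MAD family.
\end{thm}

\begin{proof}
Let $\mc{I}$ be tall. Let $\mc{A}\subseteq\mc{I}$ be an approximation, $\mc{J}=\mc{I}(\mc{A})$, and $X\in\mc{J}^+$. We show that $\mc{A}$ can be extended to an approximation by adding one set $A\in\mc{I}\cap[X]^\om$.

Use Lemma \ref{split} to choose positive sets $Y_s\subseteq X$ and types $\eta_s$ of length less than $\mf{b}$, for $s\in2^{<\om}$, such that:
\begin{itemize}
\item $Y_s$ follows $\eta_s$ modulo $\mc{J}$;
\item along each branch the sets decrease and the types increase;
\item $\eta_{s^\frown0}$ and $\eta_{s^\frown1}$ are incomparable.
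\end{itemize}
The types $\eta_x=\bigcup_n\eta_{x\restriction n}$, for $x\in2^\om$, are pairwise incomparable and have length less than $\mf{b}$. Since $|\mc{A}|<\mf{c}$, we can fix $x$ such that no $\tau_B$ extends $\eta_x$.

By Fact \ref{std}(i), some positive $Y\subseteq X$ is almost contained in every $Y_{x\restriction n}$. It follows $\eta_x$ modulo $\mc{J}$. By the choice of $x$, the family $\mc{E}(Y,\eta_x)$ contains every $B\in\mc{A}$ with $B\cap Y$ infinite. By Lemma \ref{exceptions}(i) and Fact \ref{std}(iii), some infinite $A\subseteq Y$ is orthogonal to this family, and hence to $\mc{A}$. By tallness we may take $A\in\mc{I}$. By Lemma \ref{exceptions}(ii), $A$ follows $\eta_x$. Put $\tau_A=\eta_x$.

Now enumerate $[\om]^\om$ in order type $\mf{c}$, start with the empty family, and apply this step to each set that is positive when its turn comes. Every set outside the ideal generated by the resulting family contains a member of the family. The family is therefore maximal and completely separable. It is infinite because $\om\notin\mc{I}$.
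\end{proof}

\begin{cor}\label{bmany}
Suppose that there are at most $\mf{b}$ towers such that any countably many infinite sets are all split by a single member of one of these towers. Then \textup{RPC} holds. In particular, \textup{RPC} holds if $\mf{s}\le\mf{b}$.
\end{cor}

\begin{proof}
List the towers as $(\mc{S}_\al)_{\al<\mf{b}}$. Let $\mc{A}$ be an approximation and $Y\notin\mc{I}(\mc{A})$.

If $Y$ has infinite intersection with distinct $B_n\in\mc{A}$ $(n\in\om)$, put $Z_n=Y\cap B_n$. Otherwise let every $Z_n$ be one fixed infinite subset of $Y$ orthogonal to $\mc{A}$. A set that splits every $Z_n$ divides $Y$ into two positive sets. So the sequence is exhaustive.

If $\mf{s}\le\mf{b}$, regard the members of a block-splitting family of size $\mf{b}$ as towers of length one. Given sets $Z_n$, apply block-splitting to a partition whose $k$th interval meets $Z_0,\dots,Z_k$.
\end{proof}

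The last assertion is of course contained in \cite{MRS}.

\section{Proof of Theorem \ref{main}}\label{secmain}

The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{known}. The family in (ii) satisfies (iii), since an $\EDf$-positive set has infinite intersection with infinitely many of its members.

Let $\mc{S}$ be as in (iii). By Corollary \ref{bmany} we may assume $\mf{b}<\mf{s}$.

For $\al<\mf{b}$, choose an injection $e_\al:\om\to\Delta$ that maps each fibre of $\rho_\al$ into a column, and different fibres into different columns. Put
\[ \mc{S}_\al=\{e_\al^{-1}[S]:S\in\mc{S},\ S\subseteq\mathrm{ran}(e_\al)\}.\]
This family is AD and completely separable. Every $\rho_\al$-thick set contains a member of $\mc{S}_\al$. It contains at least two, because it splits into two disjoint $\rho_\al$-thick sets. Consequently a $\rho_\al$-thick set follows no type of length greater than $\al$.

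By Theorem \ref{tree} it remains to show that $(\mc{S}_\al)_{\al<\mf{b}}$ is exhaustive. Suppose that $\mc{A}$ is an approximation and that $Y\notin\mc{I}(\mc{A})$ follows a type $\tau$ of length $\mf{b}$ modulo $\mc{I}(\mc{A})$. Write $\mc{E}_\al=\mc{E}(Y,\tau\restriction(\al+1))$. By Lemma \ref{exceptions}, $|\mc{E}_\al|<\mf{b}$, and
\begin{equation}\tag{$\ast$}
\text{no $\rho_\al$-thick subset of $Y$ is orthogonal to $\mc{E}_\al$.}
\end{equation}

Let $\mc{T}=\{B\in\mc{A}:B\cap Y\text{ is infinite}\}$. Every $\tau_B$ has length less than $\mf{b}$, so $\mc{T}=\bigcup_{\al<\mf{b}}\mc{E}_\al$ and $|\mc{T}|\le\mf{b}$. Every infinite set is thick for some $\rho_\al$. Hence, by $(\ast)$, no infinite subset of $Y$ is orthogonal to $\mc{T}$. By Fact \ref{std}(iii), every $\mc{I}(\mc{A})$-positive subset of $Y$ has infinite intersection with $\mf{b}$ many members of $\mc{T}$.

Since $\mf{b}<\mf{s}$, there is an infinite set $Z$ that is split by none of the sets $\widehat\rho[Y\cap B]$, for $\rho\in\mc{R}$ and $B\in\mc{T}$. Choose distinct $B_n\in\mc{T}$ $(n\in\om)$. By Lemma \ref{link}(ii), there is $\rho\in\mc{R}$ such that $\rho[Z]\cap\rho[Y\cap B_n]$ is infinite for every $n$. Then $Y\cap\widehat\rho[Z]$ is positive, so the family
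\[ \mc{T}'=\{B\in\mc{T}:B\cap Y\cap\widehat\rho[Z]\text{ is infinite}\}\]
has size $\mf{b}$. For $B\in\mc{T}'$, the set $Z\cap\widehat\rho[Y\cap B]$ is infinite, and so $Z\subseteq^*\widehat\rho[Y\cap B]$. That is, $Y\cap B$ meets almost every fibre of $\rho$ that meets $Z$.

Take an interval partition whose $k$th interval includes $k$ fibres of $\rho$ that meet $Z$. Take $\al$ such that $\rho_\al$ is constant on infinitely many of its intervals. Then $Y\cap B$ is $\rho_\al$-thick for every $B\in\mc{T}'$. But if $B\in\mc{T}'\setminus\mc{E}_\al$, then $Y\cap B$ is orthogonal to $\mc{E}_\al$. This contradicts $(\ast)$. \qed

\section{Long towers and the splitting number}\label{sectowers}

\begin{lem}\label{long}
Let $\kappa>\mf{b}$ be regular, and let $(C_\ga)_{\ga<\kappa}$ be a tower. Suppose that for each $\rho\in\mc{R}$ the sets $\rho[C_\ga]$ have no infinite pseudo-intersection. Then \textup{RPC} holds.
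\end{lem}

\begin{proof}
We check that the towers $(\widehat\rho[C_\ga])_{\ga<\kappa}$, for $\rho\in\mc{R}$, satisfy the hypothesis of Corollary \ref{bmany}. Let $Z_n$ $(n\in\om)$ be infinite.

For each $\ga$, Lemma \ref{link}(ii) gives $\rho$ such that $Z_n\cap\widehat\rho[C_\ga]$ is infinite for every $n$. One $\rho$ works for cofinally many $\ga$, and hence for all $\ga$. No $\rho[Z_n]$ is a pseudo-intersection of the sets $\rho[C_\ga]$. So for all sufficiently large $\ga$, the set $\widehat\rho[C_\ga]$ splits every $Z_n$.
\end{proof}

We next describe a source of such towers. Assume $\mf{b}<\mf{s}$, and fix a splitting family $\{U_\al:\al<\mf{s}\}$. Let $\mc{P}$ be any set of fewer than $\mf{s}$ contractions that includes the identity, $\mc{R}$, and all $\pi_\be$. By recursion on $\ga<\mf{s}$, choose an infinite set $c_\ga$ that is split by none of the sets
\[ \pi^{-1}[\{0,2,4,\dots\}],\qquad N_{\pi,k}(c_\al),\qquad(\rho\circ\pi)^{-1}[U_\al],\]
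where $\al<\ga$, $k\in\om$ and $\pi,\rho\in\mc{P}$. This is possible because there are fewer than $\mf{s}$ such sets. The choice has two consequences.
\begin{itemize}
\item[(K1)] If $\al<\ga$ and $c_\ga\cap N_{\pi,k}(c_\al)$ is infinite, then $c_\ga\subseteq^*N_{\pi,k}(c_\al)$.
\item[(K2)] No $U_\al$ with $\al<\ga$ splits an infinite set almost contained in $\rho[\pi[c_\ga]]$. Hence, for cofinal $\Gamma\subseteq\mf{s}$, the sets $\rho[\pi[c_\ga]]$ $(\ga\in\Gamma)$ have no infinite pseudo-intersection.
\end{itemize}

\begin{lem}\label{near}
Assume that $\mf{s}>\mf{b}$ is regular. Suppose that there are $\pi\in\mc{P}$ and a cofinal $\Gamma\subseteq\mf{s}$ such that $c_\ga\cap N_{\pi,1}(c_\al)$ is infinite whenever $\al<\ga$ are in $\Gamma$. Then \textup{RPC} holds.
\end{lem}

\begin{proof}
Each $\pi[c_\ga]$ consists of numbers of one parity, apart from finitely many. Shrinking $\Gamma$, we may assume that the parity is the same for all $\ga\in\Gamma$. For $\al<\ga$ in $\Gamma$, (K1) gives $c_\ga\subseteq^*N_{\pi,1}(c_\al)$, and parity then gives $\pi[c_\ga]\subseteq^*\pi[c_\al]$. By (K2), Lemma \ref{long} applies to the tower $(\pi[c_\ga])_{\ga\in\Gamma}$.
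\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
(a) Pass to a cofinal subtower $(C_\ga)$ of regular length. Suppose that the sets $\rho[C_\ga]$ had an infinite pseudo-intersection $Z$. Every member of the filter would then meet $\rho^{-1}(n)$ for almost all $n\in Z$, and the filter would be meager by Talagrand's theorem. So Lemma \ref{long} applies.

In (b) and (c) we may assume $\mf{b}<\mf{s}$, by Corollary \ref{bmany}.

(b) Write $\om^\om=\bigcup_{i<\kappa}\mc{D}_i$ with $\kappa<\mf{s}$. Let $h_i$ be increasing, above the identity, and a witness that $\mc{D}_i$ is not finitely dominating. Include all $\sigma_{h_i}$ in $\mc{P}$.

For some $i$ and some cofinal $\Gamma$, the functions $n\mapsto\min(c_\ga\setminus n)$ with $\ga\in\Gamma$ all lie in $\mc{D}_i$. For $\al<\ga$ in $\Gamma$, infinitely many intervals $[n,h_i(n)]$ meet both $c_\al$ and $c_\ga$. So Lemma \ref{near} applies with $\pi=\sigma_{h_i}$.

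(c) For $\al<\ga$, let $d(\al,\ga)$ be the least $\be$ such that $c_\ga\subseteq^*N_{\pi_\be,k}(c_\al)$ for some $k$. It exists by (P2) and (K1). By (P1), $c_\ga\subseteq^*N_{\pi_\be,1}(c_\al)$ for every $\be>d(\al,\ga)$.

To see that $d$ is subadditive, let $\al<\ga<\de$ and write $N_k$ for $N_{\pi_\be,k}$. If $c_\de\subseteq^*N_k(c_\ga)$ and $c_\ga\subseteq^*N_l(c_\al)$, then $c_\de\subseteq^*N_{k+l}(c_\al)$. If $c_\de\subseteq^*N_k(c_\ga)\cap N_l(c_\al)$, then $c_\ga\cap N_{k+l}(c_\al)$ is infinite, so $c_\ga\subseteq^*N_{k+l}(c_\al)$ by (K1).

By hypothesis, $d$ is bounded on the pairs from some cofinal $\Gamma$. Lemma \ref{near} then applies with $\pi=\pi_\be$, for any $\be$ above the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cof}]
Suppose that $\mf{b}<\mf{s}$, that $\mf{s}$ is singular, and that $\cf(\mf{s})\ne\mf{b}$. Fix a cofinal $\Gamma\subseteq\mf{s}$ of order type $\cf(\mf{s})$. There are fewer than $\mf{s}$ sets $\widehat\rho[c_\ga]$ with $\rho\in\mc{R}$ and $\ga\in\Gamma$, so some infinite $Z$ is split by none of them.

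There is one $\rho\in\mc{R}$ such that $Z\cap\widehat\rho[c_\ga]$ is infinite for cofinally many $\ga\in\Gamma$. If $\cf(\mf{s})<\mf{b}$, this is Lemma \ref{link}(iii). If $\cf(\mf{s})>\mf{b}$, it follows from Lemma \ref{link}(ii) and the pigeonhole principle. For all these $\ga$ we have $\rho[Z]\subseteq^*\rho[c_\ga]$, contrary to (K2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{counter}]
Combine Corollary \ref{bmany} with Theorems \ref{towers} and \ref{cof}. For the statement on ultrapowers, let $\{g_i:i<\kappa\}$ be cofinal modulo a nonprincipal ultrafilter $\mc{U}$. The sets $\{f:f<_{\mc{U}}g_i\}$ cover $\om^\om$, and none of them is finitely dominating.
\end{proof}

\section{Perfect almost disjoint families and non-meager ideals}\label{secperfect}

\begin{proof}[Proof of Proposition \ref{nonmeager}]
Fix a nonprincipal ultrafilter $\mc{U}$. For $X\subseteq\Delta$, let $X_n$ be the part of $X$ in the $n$th column. Put $X\in\mc{I}$ if there is no $A\in\mc{U}$ along which $|X_n|$ tends to infinity. This is an ideal: if $|X_n\cup Y_n|$ tends to infinity along $A\in\mc{U}$, divide $A$ according to which of $X_n$ and $Y_n$ is larger.

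Given a partition of $\Delta$ into finite sets, choose infinitely many pieces that occupy pairwise disjoint sets of columns, and divide them into two infinite groups. The columns of one group form a set outside $\mc{U}$, so the union of that group belongs to $\mc{I}$. By Talagrand's theorem, $\mc{I}$ is not meager.

Let $A\in\mc{U}$ witness $X\in\mc{I}^+$. For $n\in A$, let $h(n)$ be the largest $k$ with $k2^k\le|X_n|$. Choose disjoint sets $X_{n,s}\subseteq X_n$ of size $h(n)$, for $s\in2^{h(n)}$. The sets $\bigcup_{n\in A}X_{n,x\restriction h(n)}$, for $x\in2^\om$, are positive and have pairwise finite intersections. They depend continuously and injectively on $x$, so they form a perfect family.
\end{proof}

\section{Mixing reals}\label{secmix}

For $m\ge1$, let $\nu(m)$ be the exponent of $2$ in $m$. Among any $2^{j+1}$ consecutive positive integers there is one with $\nu(m)=j$.

\begin{proof}[Proof of Theorem \ref{mix}\textup{(i)}]
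Let $x\in2^\om$ be Silver generic, and put
\[ f(n)=\nu\big(1+|\{i<n:x(i)=1\}|\big).\]
Let $p$ be a condition, $X\in[\om]^\om\cap V$, and $j\in\om$. Choose $n\in X$ as large as desired, and above $2^{j+1}$ free coordinates of $p$. The free coordinates below $n$ can be filled in so as to force $f(n)=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}\textup{(ii)}]
Let $U_\al$ and $c_\ga$ be as in Section \ref{sectowers}. For infinite $Z$, let $\ell(Z)$ be the least $\ga$ such that every $\rho[Z]$, for $\rho\in\mc{R}$, is split by some $U_\al$ with $\al<\ga$. By regularity $\ell(Z)<\mf{s}$. By (K2), $Z\setminus\widehat\rho[c_\ga]$ is infinite whenever $\ga\ge\ell(Z)$ and $\rho\in\mc{R}$.

Since $\mf{s}\ge\om_2$ is regular, Shelah's club guessing theorem \cite{ShCA} gives $\mf{s}$ many increasing sequences $(\de_n)_{n\in\om}$ in $\mf{s}$ such that every club contains one of them. For each such sequence and each $\rho\in\mc{R}$, let $f(x)$ be the least $n$ with $x\notin\widehat\rho[c_{\de_n}]$, or $0$ if there is none. We show that these $\mf{s}$ many functions form a mixing family.

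Let $X$ be infinite. There is a club of $\de<\mf{s}$ such that $\ell(Z)<\de$ for every infinite set of the form
\[ Z=X\cap\bigcap_{\ga\in F}\widehat\rho[c_\ga],\qquad F\in[\de]^{<\om},\ \rho\in\mc{R}.\]
Take one of our sequences inside this club. By Lemma \ref{link}(ii), there is $\rho$ for which all the sets $Z_n=X\cap\bigcap_{i<n}\widehat\rho[c_{\de_i}]$ are infinite. Since $\ell(Z_n)<\de_n$, the set $Z_n\setminus\widehat\rho[c_{\de_n}]$ is infinite. The corresponding $f$ takes the value $n$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}\textup{(iii)}]
Let $\dot X$ name an infinite set. We work in $V[G]$ unless we say otherwise. Suppose that $\pi\in V$ is a contraction and that $R$ is an interval partition whose intervals are unions of fibres of $\pi$. Applying the hypothesis to the image of $R$ under $\pi$ gives ($\al$) below. Passing to the maximal intervals on which the characteristic function of $S$ is constant gives ($\be$).
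\begin{itemize}
\item[($\al$)] Some $S\in V$ is a union of fibres of $\pi$, contains infinitely many intervals of $R$, and misses infinitely many.
\item[($\be$)] Some contraction $\sigma\in V$ is constant on every fibre of $\pi$ and on infinitely many intervals of $R$.
\end{itemize}

We shall choose in $V$ sets $S_y$, contractions $\sigma_y$ and conditions $q_y$, for $y<\om_1$. The \emph{pattern} of a number $x$ is the function $y\mapsto\chi_{S_y}(x)$. Let $Q_\de\subseteq2^\de$ be the nonempty compact set of those $z$ such that, for each finite $F\subseteq\de$, infinitely many $x\in X$ have a pattern agreeing with $z$ on $F$.

A finite set $J$ is \emph{good for} a finite $F\subseteq y$ \emph{at $y$} if, for every $z\in Q_y$, both $X\cap J\cap S_y$ and $(X\cap J)\setminus S_y$ contain a number whose pattern agrees with $z$ on $F$. Call $y$ \emph{successful} if, for every finite $F\subseteq y$, infinitely many fibres of $\sigma_y$ are good for $F$ at $y$.

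\smallskip\noindent\emph{The construction.}
We keep the sets of left endpoints of the fibres of the $\sigma_y$ decreasing under $\subseteq^*$. At stage $y$, choose a contraction $\pi\in V$ whose set of left endpoints is almost contained in all the earlier ones. Write $y$ as an increasing union of finite sets $F_k$.

In $V[G]$, take a partition $R$ into unions of fibres of $\pi$ such that the part of $X$ in the $k$th interval realizes every $z\restriction F_k$ with $z\in Q_y$. Let $S$ be given by ($\al$). Coarsen $R$ so that each new interval includes an interval of $R$ inside $S$ and one outside $S$. Let $\sigma$ be given by ($\be$) for this coarsening. The choice $(S_y,\sigma_y)=(S,\sigma)$ makes $y$ successful.

Hence, in $V$, below any prescribed condition $p_y$ we can find $q_y$, together with a pair $(S_y,\sigma_y)$ constant on the fibres of $\pi$, such that $q_y$ forces $y$ to be successful. Note that $\chi_{S_y}$ is constant on almost all fibres of $\sigma_{y'}$ for each $y'<y$.

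Fix $p\in\PP$. If $\PP$ is ccc, take $p_y=p$ for all $y$. Then some $q\le p$ forces that infinitely many $q_y$ belong to $G$. If $\PP$ has a dense subset of size $\aleph_1$, let $(p_y)$ list its members below $p$, each of them cofinally often. Then $p$ itself forces the same statement.

So we may assume that there are successful ordinals $y_0<y_1<\dots$. Their supremum $\de^*$ is less than $\om_1$, and $(S_y)_{y<\de^*}$ belongs to $V$.

\smallskip\noindent\emph{Subcubes.}
We claim that if $y$ is successful and $\de>y$, then
\[ Q_y\times2\times\{t\}\subseteq Q_\de\qquad\text{for some }t\in2^{(y,\de)}.\]
For finite $F\subseteq\de$, let $T_F$ be the set of $t\in2^{(y,\de)}$ with the following property: infinitely many fibres $J$ of $\sigma_y$ are good for $F\cap y$ at $y$ and have $\chi_{S_{y'}}$ constantly equal to $t(y')$ on $J$ for all $y'\in F\cap(y,\de)$. The sets $T_F$ are nonempty and clopen, and they decrease as $F$ grows. Any $t$ in their intersection is as claimed.

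By induction, for every $d$ the set $Q_{\de^*}$ contains a $d$-dimensional subcube, that is, $2^d$ points that agree outside $d$ coordinates.

\smallskip\noindent\emph{The mixing function.}
In $V$, enumerate $\de^*$ without repetitions as $\{e_n:n\in\om\}$. Choose a partition into intervals $[r_k,r_{k+1})$ such that $X\cap[r_k,r_{k+1})$ realizes the restriction of every $z\in Q_{\de^*}$ to $\{e_n:n<r_k\}$. By ($\be$), some contraction $\sigma\in V$ is constant on infinitely many of these intervals. For $x$ in a fibre of $\sigma$ with minimum $m$, put
\[ w(x)=|\{n<m:x\in S_{e_n}\}|,\qquad f(x)=\nu(w(x)+1).\]
Then $f\in V$.

Fix $j$, and fix a subcube of $Q_{\de^*}$ of dimension $2^{j+1}$. Infinitely many fibres $J$ of $\sigma$ include one of the intervals $[r_k,r_{k+1})$. For almost all of them, the free coordinates of the subcube lie in $\{e_n:n<\min J\}$. Since $\min J\le r_k$, the function $w$ takes $2^{j+1}+1$ consecutive values on $X\cap J$. So $f$ takes the value $j$ there, and $f$ mixes $X$.
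\end{proof}

\begin{cor}
The implication $\mf{b}=\mf{s}=\om_1\Rightarrow\smix=\om_1$ holds in every ccc extension of a model of \textup{CH}. It also holds in every extension of a model of \textup{CH} by a countable support iteration of length $\om_2$ of proper posets of size $\aleph_1$.
\end{cor}

\begin{proof}
A block-splitting family of size $\aleph_1$ lies in an intermediate model $V'$ of CH. In the first case, the final model is a ccc extension of $V'$. In the second case, each real lies in a proper extension of $V'$ by a poset with a dense subset of size $\aleph_1$. Apply Theorem \ref{mix}(iii) over $V'$.
\end{proof}

\section{Related questions}\label{questions}

By Theorem \ref{main}, the refinement conjecture is now the following question.

\begin{que}
Does ZFC prove that $\EDf^+$ has a completely separable almost disjoint refinement?
\end{que}

A counterexample would have to violate Shelah's pcf hypothesis and also satisfy one of the alternatives of Corollary \ref{counter}. We do not know whether the first alternative can be removed.

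\begin{que}
Does $\cf(\mf{s})=\mf{b}<\mf{s}$ imply RPC?
\end{que}

Theorem \ref{main} also isolates the gap between the problem of Erd\H{o}s and Shelah and the conjecture of Hechler.

\begin{que}
If there is a completely separable MAD family, is there one contained in $\EDf$?
\end{que}

\begin{thebibliography}{99}

\bibitem{BDS} B. Balcar, J. Do\v{c}k\'alkov\'a, P. Simon, \emph{Almost disjoint families of countable sets}, in: Finite and Infinite Sets, Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984.

\bibitem{BS} B. Balcar, P. Simon, \emph{Disjoint refinement}, in: Handbook of Boolean Algebras, Vol. 2, North-Holland, 1989.

\bibitem{BV} B. Balcar, P. Vojt\'a\v{s}, \emph{Almost disjoint refinement of families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980).

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010.

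\bibitem{BM} A. Blass, H. Mildenberger, \emph{On the cofinality of ultrapowers}, J. Symbolic Logic 64 (1999).

\bibitem{BF} J. Brendle, V. Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic 76 (2011).

\bibitem{DS} A. Dow, S. Shelah, \emph{On the cofinality of the splitting number}, Indag. Math. 29 (2018).

\bibitem{ES} P. Erd\H{o}s, S. Shelah, \emph{Separability properties of almost-disjoint families of sets}, Israel J. Math. 12 (1972).

\bibitem{FKV} B. Farkas, Y. Khomskii, Z. Vidny\'anszky, \emph{Almost disjoint refinements and mixing reals}, Fund. Math. 242 (2018), 25--48; arXiv:1510.05699.

\bibitem{He} S. H. Hechler, \emph{Generalizations of almost disjointness, $\mf{c}$-sets, and the Baire number of $\beta N-N$}, General Topology Appl. 8 (1978).

\bibitem{KW} A. Kamburelis, B. W\k{e}glorz, \emph{Splittings}, Arch. Math. Logic 35 (1996).

\bibitem{MRS} H. Mildenberger, D. Raghavan, J. Stepr\=ans, \emph{Splitting families and complete separability}, Canad. Math. Bull. 57 (2014); arXiv:1204.1810.

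\bibitem{MST} H. Mildenberger, S. Shelah, B. Tsaban, \emph{Covering the Baire space by sets which are not finitely dominating}, Ann. Pure Appl. Logic 140 (2006).

\bibitem{Ra} D. Raghavan, \emph{More on the density zero ideal}, arXiv:1712.03308.

\bibitem{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh} S. Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. 63 (2011); arXiv:0904.0816.

\bibitem{Si} P. Simon, \emph{A note on almost disjoint refinement}, Acta Univ. Carolin. Math. Phys. 37 (1996).

\end{thebibliography}

\end{document}
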